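\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dhor}{\mathsf{D}_{\mathsf{hor}}}
\newcommand{\dver}{\mathsf{D}_{\mathsf{ver}}}
\newcommand{\tn}[1]{|#1|_{\mathbb{T}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\e}{\operatorname{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the Bilinear Bogolyubov Theorem\\ in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set of density $\delta$ in a product of two finite abelian groups. Mili\'cevi\'c proved that seven rounds of taking differences along rows or columns turn $A$ into a set containing a bilinear Bohr variety of codimension $\log^{O(1)}(10\delta^{-1})$. We give a short proof of this theorem, which also shows that six rounds suffice. The proof uses no coset progressions, lattice theory or quasirandom graphs. Their work is done by a greedy selection lemma, applied twice, and a single application of the Balog--Szemer\'edi--Gowers theorem.
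\end{abstract}

\section{Introduction}

Bogolyubov's lemma~\cite{Bog} finds a large Bohr set in $2A-2A$ for every dense subset $A$ of a finite abelian group, and Sanders~\cite{Sanders} showed that its codimension can be taken polylogarithmic in the reciprocal of the density. The bilinear version concerns a subset $A$ of a product $G\times H$ of finite abelian groups and the two operations
\begin{align*}
\dhor A&=\{(x-x',y)\colon (x,y),(x',y)\in A\},\\
\dver A&=\{(x,y-y')\colon (x,y),(x,y')\in A\}.
\end{align*}
For $G=H=\mathbb{F}_p^n$, Bienvenu and L\^e~\cite{BL} and Gowers and Mili\'cevi\'c~\cite{GM} proved that a bounded number of these operations, applied to a dense set, produce a set containing a bilinear variety of bounded codimension. Hosseini and Lovett~\cite{HL} made the codimension polylogarithmic. Mili\'cevi\'c~\cite{Mil} extended their result to all finite abelian groups, and later used it in his inverse theorem for the $\mathsf{U}^4$ norm~\cite{MilU4}.

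To state his theorem, write $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, let $\tn{t}$ be the distance from $t$ to $0$, and let $\hat G$ be the group of homomorphisms $G\to\mathbb{T}$. For a set or tuple $\Gamma$ of $d$ characters, the \emph{Bohr set} of codimension $d$ and radius $\rho$ is
\[B(\Gamma;\rho)=\{x\in G\colon \tn{\gamma(x)}\le\rho\text{ for all }\gamma\in\Gamma\}.\]
A map $L$ is \emph{Freiman-linear} if $L(a-b)=L(a)-L(b)$ whenever $a$, $b$ and $a-b$ are in its domain.

\begin{theorem}[Mili\'cevi\'c~\cite{Mil}]\label{main}
Suppose that $G,H$ are finite abelian groups and $A\subseteq G\times H$ has density $\delta>0$. Put $\ell=\log(10\delta^{-1})$. One can find $\Gamma\subseteq\hat G$, $\Psi\subseteq\hat H$, a radius $\rho\ge\exp(-\ell^{O(1)})$ and Freiman-linear maps $L_1,\dots,L_r\colon B(\Psi;\rho)\to\hat G$, with $|\Gamma|,|\Psi|,r\le\ell^{O(1)}$, such that $\dhor\dver\dver\dhor\dver\dhor\dhor A$ contains
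\begin{equation}\label{variety}
\big\{(x,y)\in B(\Gamma;\rho)\times B(\Psi;\rho)\colon x\in B(L_1(y),\dots,L_r(y);\rho)\big\}.
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof. It turns out that the middle horizontal operation is not needed.

\begin{theorem}\label{six}
Under the hypotheses of Theorem~\ref{main}, the set $\dhor\dver\dver\dver\dhor\dhor A$ contains a set of the form~\eqref{variety}, with each $L_i$ Freiman-linear on $B(\Psi;\rho)$ and
\[|\Gamma|,r=O(\ell^5),\qquad|\Psi|=O(\ell^{61}),\qquad\rho\ge\exp(-O(\ell^{16})).\]
\end{theorem}

This implies Theorem~\ref{main}. Indeed, every non-empty row of $\dhor\dhor A$ contains $0$, so the same is true of $A'=\dver\dhor\dhor A$. Hence $A'\subseteq\dhor A'$, and both operations preserve inclusions.

\medskip
\noindent\textbf{Remark on bounds.} All implied constants are absolute, and we have not optimized the exponents. In $\mathbb{F}_2^n$, Polcyn, Reiher and Schoen~\cite{PRS} recently obtained codimension $O(\ell^8)$ with fifteen operations, by inserting a new linear Bogolyubov theorem into the argument of~\cite{HL}.

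\medskip
\noindent\textbf{Earlier proofs and an outline.} The closest works are~\cite{HL} and~\cite{Mil}, and we keep their overall plan: find a Bohr set in each dense row, extract frequencies that depend linearly on the row, and apply Bogolyubov's lemma to the set of rows. The idea of finishing with two different representations of the same row is taken from~\cite{HL}.

Both papers obtain the linear maps by applying a Freiman-type theorem repeatedly, until the relevant frequencies are covered by a large family of maps, and then select a small subfamily. In general groups, \cite{Mil} supports this with a theory of Freiman homomorphisms on coset progressions and a quantitative theorem on lattices. It then needs a formula for the size of a Bohr set, an algebraic regularity lemma and a counting lemma for quasirandom graphs. We proceed as follows instead.

\begin{itemize}
\item[\textbf{Step 1.}] Each way of reaching $y\in H$ from dense rows by three vertical differences puts a Bohr set in row $y$. After the last horizontal difference, only the characters spanned by both of two such representations matter.
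\item[\textbf{Step 2.}] For each difference $y$ of two dense rows we greedily choose a short tuple $g(y)$ of characters. It is spanned by many pairs of rows with difference $y$, and every character outside its span is rare among those pairs.
\item[\textbf{Step 3.}] One application of the Balog--Szemer\'edi--Gowers theorem makes the whole tuple $g$ a Freiman homomorphism on a dense set. By a second greedy choice, each small linear combination of its coordinates is either constant or takes every value rarely.
\item[\textbf{Step 4.}] A union bound gives two representations whose common characters are all generated by the linear part of $g$ at $y$ and by one fixed value of $g$.
\end{itemize}

Two points keep the argument short. First, the frequencies are chosen \emph{before} they are linearized, so no covering is needed. Second, the set selected in Step~3 has a doubling constant that does not depend on how rare we require the values to be. We can therefore fix that threshold in advance and apply Bogolyubov's lemma afterwards, with no further iteration.

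\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{secFreiman} states the results we quote, all of which concern a single group, and derives two standard consequences. Section~\ref{secBohr} treats sums of Bohr sets, and Section~\ref{secGreedy} contains the greedy selection lemma. Theorem~\ref{six} is proved in Section~\ref{secMain}.

For a tuple $\gamma=(\gamma_1,\dots,\gamma_d)$ in an abelian group and $b\in\mathbb{Z}^d$, we write $b\cdot\gamma=\sum_i b_i\gamma_i$ and
\[\spn{\gamma}_R=\{b\cdot\gamma\colon b\in[-R,R]^d\},\]
where intervals consist of integers. Finite sets are treated as tuples, and $\spn{\emptyset}_R=\{0\}$. A map $g$ is a \emph{Freiman $s$-homomorphism} on $X$ if, for $y_1,\dots,y_s\in X$, the sum $g(y_1)+\dots+g(y_s)$ depends only on $y_1+\dots+y_s$. The same then holds for all smaller $s$.

\section{Bogolyubov's lemma and Freiman homomorphisms}\label{secFreiman}

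We use Sanders's bound through an almost-periodicity theorem of Schoen and Sisask, which builds on~\cite{CS,Sanders}.

\begin{theorem}[Theorem 5.4 in~\cite{SS}]\label{ap}
Let $0<\beta\le1/2$ and let $E_1,E_2,E_3$ be subsets of a finite abelian group, each of density at least $\beta$. Let $p(t)$ be the probability that $t-a_1-a_2\in E_3$, where $a_1\in E_1$ and $a_2\in E_2$ are uniform and independent. Then $|p(t)-p(0)|\le1/4$ for all $t$ in some Bohr set of codimension $O(\log^4\beta^{-1})$ and radius at least $\beta^{O(1)}$.
\end{theorem}

This is the case of the cited theorem in which the ambient Bohr set is the whole group and the error is $1/4$. It is stated there for $|E_2|\le|E_3|$. The other case follows by exchanging $E_2$ and $E_3$, which multiplies $p$ by $|E_2|/|E_3|>1$.

The usual popular-difference argument (compare Appendix~A of~\cite{Mil}) gives a robust Bogolyubov lemma. It will matter that the proportion of representations depends only on the doubling constant.

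\begin{corollary}\label{robust}
Let $Y$ be a set of density $\beta>0$ in a finite abelian group, with $|Y-Y|\le D|Y|$. There is a Bohr set of codimension $O(\log^4(2/\beta))$ and radius at least $(\beta/2)^{O(1)}$, each element of which equals $y_1+y_2-y_3-y_4$ for at least $|Y|^3/(8D)$ quadruples in $Y^4$.
\end{corollary}

\begin{proof}
Let $P$ be the set of elements with at least $|Y|/(2D)$ representations as a difference of two elements of $Y$. At most half of the pairs in $Y^2$ have their difference outside $P$, and in particular $|P|\ge|Y|/2$. Apply Theorem~\ref{ap} to $Y,-Y,P$. Since $p(0)\ge1/2$, for each $t$ in the resulting Bohr set at least $|Y|^2/4$ pairs $(y_1,y_3)$ satisfy $t-y_1+y_3\in P$. Each of them extends to a representation of $t$ in at least $|Y|/(2D)$ ways.
\end{proof}

We also quote the following two facts about finite non-empty subsets $F,\Omega$ of an abelian group.

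\begin{theorem}\label{bsg}
\begin{itemize}
\item[\textbf{(i)}] \textup{(Balog--Szemer\'edi--Gowers; Theorem 2.29 in~\cite{TV}.)} Let $N\ge2$ and $|F|,|\Omega|\le Nn$. Suppose that some set of at least $n^2/N$ pairs in $F\times\Omega$ has at most $Nn$ distinct sums. Then there are $F'\subseteq F$ and $\Omega'\subseteq\Omega$, of size at least $N^{-O(1)}n$, with $|F'+\Omega'|\le N^{O(1)}n$.
\item[\textbf{(ii)}] \textup{(Pl\"unnecke--Ruzsa; see~\cite{Pet}.)} If $|F+\Omega|\le D|\Omega|$, then $|sF-tF|\le D^{s+t}|\Omega|$ for all positive integers $s,t$.
\end{itemize}
\end{theorem}

The next lemma follows an argument of Gowers~\cite[Section 7]{Gow}, in the form given to it by Green and Tao~\cite[Sections 8 and 9]{GT}.

\begin{lemma}\label{freiman}
Let $H,K$ be finite abelian groups, let $N\ge2$, let $X_0\subseteq H$ and let $g\colon X_0\to K$. Suppose that $\Omega\subseteq H\times K$ has size at most $N|H|$, and that $(y,g(y))+\omega\in\Omega$ for at least $|H|^2/N$ pairs $(y,\omega)\in X_0\times\Omega$. Then $g$ is a Freiman $6$-homomorphism on some $X\subseteq X_0$ with $|X|\ge N^{-O(1)}|H|$.
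\end{lemma}

\begin{proof}
By the two parts of Theorem~\ref{bsg}, the graph of $g$ has a subset $F$ with $|F|\ge N^{-O(1)}|H|$ and $|7F-6F|\le N^{O(1)}|H|$. Put $E=\{\xi\in K\colon(0,\xi)\in6F-6F\}$. Since $F$ is a graph, the translates $F+(0,\xi)$ with $\xi\in E$ are disjoint. They lie in $7F-6F$, so $|E|\le N^{O(1)}$.

If $\xi\ne0$ and $\psi\in\hat K$ is uniformly random, then $\cos(2\pi\psi(\xi))$ has mean zero, so $\tn{\psi(\xi)}<1/6$ with probability at most $2/3$. A union bound therefore gives $m=O(\log N)$ characters $\psi_1,\dots,\psi_m$ such that $0$ is the only $\xi\in E$ with $\tn{\psi_j(\xi)}<1/6$ for all $j$.

Cut $\mathbb{T}$ into $36$ equal half-open arcs. By the pigeonhole principle, the projection of $F$ to $H$ has a subset $X$ of size at least $36^{-m}|F|$ that each $\psi_j\circ g$ maps into a single arc. If $\sum_{i=1}^6y_i=\sum_{i=1}^6y_i'$ with all terms in $X$, then $\xi=\sum_{i=1}^6(g(y_i)-g(y_i'))$ lies in $E$ and satisfies $\tn{\psi_j(\xi)}<1/6$ for all $j$. Hence $\xi=0$.
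\end{proof}

\section{Sums of Bohr sets}\label{secBohr}

Mili\'cevi\'c~\cite{Mil} proved the following analogue of the identity $U^\perp+V^\perp=(U\cap V)^\perp$, with $R$ exponential in $d$. A trigonometric polynomial with non-negative coefficients gives a direct proof.

\begin{lemma}\label{bohrsum}
Let $\gamma,\gamma'\in\hat G^d$, let $0<\sigma\le1/2$ and let $R\ge d^2\sigma^{-4}$ be an integer. Then
\[B\big(\spn{\gamma}_R\cap\spn{\gamma'}_R;1/4\big)\subseteq B(\gamma;\sigma)-B(\gamma';\sigma).\]
\end{lemma}

\begin{proof}
Write $\e(t)=\exp(2\pi it)$. Since $\cos^2(\pi t)=\frac14(\e(t)+2+\e(-t))$, we may expand
\[f(u):=\prod_{j=1}^d\cos^{2R}(\pi\gamma_j(u))=\sum_{\chi\in\spn{\gamma}_R}a_\chi\e(\chi(u)),\]
where all $a_\chi\ge0$ and $a_0\ge\big(4^{-R}\binom{2R}{R}\big)^d\ge(2R+1)^{-d}$. We have $0\le f\le1$, and for $u\notin B(\gamma;\sigma)$,
\[f(u)\le\cos^{2R}(\pi\sigma)\le e^{-\pi^2\sigma^2R}\le e^{-\pi^2d\sqrt R}<(2R+1)^{-2d}.\]
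Define $f'$ and $a'_\chi$ from $\gamma'$ in the same way. If $x$ is in the Bohr set on the left of the lemma, then orthogonality gives, on taking real parts,
\[\mathop{\mathbb{E}}_{u\in G}f(x+u)f'(u)=\sum_{\chi\in\spn{\gamma}_R\cap\spn{\gamma'}_R}a_\chi a'_{-\chi}\cos(2\pi\chi(x))\ge a_0a_0'\ge(2R+1)^{-2d}.\]
So for some $u$ both $f(x+u)$ and $f'(u)$ are at least $(2R+1)^{-2d}$. This forces $x+u\in B(\gamma;\sigma)$ and $u\in B(\gamma';\sigma)$.
\end{proof}

\section{Greedy selection and regularity}\label{secGreedy}

The next lemma combines two familiar devices. One is the passage to a spread subfamily, as in work on sunflowers~\cite{ALWZ}. The other is the use of a dissociated set in place of a basis, as in~\cite{Chang}.

\begin{lemma}[Greedy selection]\label{greedy}
For all positive integers $d,R$ there is a positive integer $k=O(d\log(2dR))$ with the following property. Let $w$ be a non-negative function on the finite subsets of an abelian group $K$, with $w(\emptyset)>0$. Suppose that every $\Lambda$ with $w(\Lambda)>0$ is contained in $\spn{\gamma}_R$ for some $\gamma\in K^d$. Then for each $0<\varepsilon\le1$ there is a set $\Lambda$ such that $|\Lambda|\le k$, $w(\Lambda)\ge\varepsilon^kw(\emptyset)$ and
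\[w(\Lambda\cup\{\chi\})<\varepsilon w(\Lambda)\qquad\text{for all }\chi\in K\setminus\spn{\Lambda}_1.\]
\end{lemma}

\begin{proof}
Start with $\Lambda=\emptyset$. As long as some $\chi\notin\spn{\Lambda}_1$ violates the last inequality, add it to $\Lambda$. After $n$ additions we have $w(\Lambda)\ge\varepsilon^nw(\emptyset)>0$, so $\Lambda\subseteq\spn{\gamma}_R$ for some $\gamma\in K^d$. The $2^n$ subset sums of $\Lambda$ are distinct, since no element is a $\{-1,0,1\}$-combination of earlier ones. They all lie in $\spn{\gamma}_{nR}$. Thus $2^n\le(2nR+1)^d$, which gives $n=O(d\log(2dR))$.
\end{proof}

The following consequence replaces the rank reduction in~\cite{HL} and the algebraic regularity lemma in~\cite{Mil}. Note that its bound on $|Y-Y|/|Y|$ does not involve $\eta$.

\begin{lemma}\label{regular}
Let $X\subseteq H$ have density $\alpha>0$, let $g\colon X\to\hat G^k$ be a Freiman $3$-homomorphism and let $0<\eta\le1$. There is a set $Y\subseteq X$ with
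\[|Y|\ge\eta^{O(k\log(2k))}|X|\qquad\text{and}\qquad|Y-Y|\le\alpha^{-1}|Y|\]
such that, for every $c\in[-2,2]^k$, the map $y\mapsto c\cdot g(y)$ either is constant on $Y$ or takes each value at fewer than $\eta|Y|$ points of $Y$.
\end{lemma}

\begin{proof}
For $\Lambda\subseteq[-2,2]^k$ define $\pi_\Lambda(y)=(c\cdot g(y))_{c\in\Lambda}$ on $X$, and let $w(\Lambda)$ be the largest size of a fibre of $\pi_\Lambda$. Put $w(\Lambda)=0$ for all other finite subsets of $\mathbb{Z}^k$. Apply Lemma~\ref{greedy} with $d=k$, $R=2$ and $\varepsilon=\eta$, and let $Y$ be a largest fibre of $\pi_\Lambda$ for the resulting $\Lambda$. As $w(\emptyset)=|X|$, the lower bound on $|Y|$ holds. If $c\in\spn{\Lambda}_1$, then $c\cdot g$ is constant on $Y$. For any other $c\in[-2,2]^k$, each fibre of $c\cdot g$ in $Y$ has size at most $w(\Lambda\cup\{c\})<\eta|Y|$.

Choose a point from each non-empty fibre of $\pi_\Lambda$, obtaining $t_1,\dots,t_n$ with $n\ge|X|/|Y|$. If $t_i+y_1-y_2=t_j+y_3-y_4$ with $y_1,\dots,y_4\in Y$, then $\pi_\Lambda(t_i)=\pi_\Lambda(t_j)$, because $\pi_\Lambda$ is a Freiman $3$-homomorphism that is constant on $Y$. So the sets $t_i+Y-Y$ are disjoint, and $|Y-Y|\le|H|/n\le\alpha^{-1}|Y|$.
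\end{proof}

\section{The bilinear argument}\label{secMain}

For $S\subseteq G\times H$ and $y\in H$, let $S_{\bullet y}=\{x\colon(x,y)\in S\}$ denote row $y$ of $S$.

\begin{proof}[Proof of Theorem~\ref{six}]
Put $A^1=\dhor\dhor A$ and $A^2=\dver\dver\dver A^1$. We must find the set~\eqref{variety} in $\dhor A^2$.

\medskip
\noindent\textbf{Step 1. Bohr sets in the rows.} Let $Z$ be the set of $z\in H$ with $|A_{\bullet z}|\ge\delta|G|/2$, so that $|Z|\ge\delta|H|/2$. Apply Corollary~\ref{robust}, with $D=2/\delta$, to each of these rows. After padding with zero characters and shrinking radii, we obtain a positive integer $d=O(\ell^4)$, a radius $\sigma$ with $e^{-O(\ell)}\le\sigma\le1/2$, and tuples $\gamma_z\in\hat G^d$ such that
\[B(\gamma_z;\sigma)\subseteq2A_{\bullet z}-2A_{\bullet z}=A^1_{\bullet z}\qquad\text{for all }z\in Z.\]
Set $R=\lceil(8d)^2\sigma^{-4}\rceil$ and $M=(2R+1)^d$, so that $\log R=O(\ell)$ and $\log M=O(\ell^5)$. Write
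\[U_z=\spn{\gamma_z}_R,\qquad Z_y=\{z\in Z\colon z+y\in Z\},\qquad V(y,z)=U_{z+y}+U_z\quad(z\in Z_y).\]
The sets $U_z$ are symmetric and have size at most $M$.

A \emph{representation} of $y\in H$ is a choice of $y_1,\dots,y_4\in H$ with $y=y_1+y_2-y_3-y_4$, together with elements $z_i\in Z_{y_i}$. Its \emph{span} is the set
\[V=V(y_1,z_1)+\dots+V(y_4,z_4),\]
which has size at most $M^8$. We have $V=\spn{\gamma}_R$, where $\gamma\in\hat G^{8d}$ is the concatenation of the eight tuples $\gamma_{z_i+y_i}$ and $\gamma_{z_i}$. If $x\in B(\gamma;\sigma)$, then $(x,y_i)\in\dver A^1$ for each $i$, and hence $(x,y)\in A^2$, since $y=(y_1-y_3)-(y_4-y_2)$. So Lemma~\ref{bohrsum} shows that the spans $V,V'$ of any two representations of $y$ satisfy
\begin{equation}\label{two}
B(V\cap V';1/4)\subseteq(\dhor A^2)_{\bullet y}.
\end{equation}

\medskip
\noindent\textbf{Step 2. Choosing the frequencies.} Let $\varepsilon=M^{-14}/8$. For each $y\in Z-Z$, apply Lemma~\ref{greedy} in $\hat G$, with parameters $2d$, $R$, $\varepsilon$, to
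\[w(\Lambda)=|\{z\in Z_y\colon\Lambda\subseteq V(y,z)\}|.\]
The integer $k=O(\ell^5)$ it provides does not depend on $y$. List the resulting set $\Lambda$, padded with zeros, as a tuple $g(y)\in\hat G^k$, and let $S_y\subseteq Z_y$ be the set counted by $w(\Lambda)$. Then:
\begin{itemize}
\item[\textbf{(a)}] $|S_y|\ge\varepsilon^k|Z_y|>0$, and $g(y)\in V(y,z)^k$ for every $z\in S_y$;
\item[\textbf{(b)}] each character outside $\spn{g(y)}_1$ lies in $V(y,z)$ for fewer than $\varepsilon|S_y|$ elements $z\in S_y$.
\end{itemize}

\medskip
\noindent\textbf{Step 3. Linearization.} Consider
\[\Omega=\{(z,u)\colon z\in Z,\ u\in U_z^k\}\subseteq H\times\hat G^k,\]
a set of size at most $M^k|H|$. For $z\in S_y$, property (a) gives $u\in U_z^k$ with $u+g(y)\in U_{z+y}^k$. Thus $\omega=(z,u)$ and $(y,g(y))+\omega$ both lie in $\Omega$. The number of pairs $(y,\omega)$ found in this way is at least
\[\sum_{y\in Z-Z}|S_y|\ge\varepsilon^k|Z|^2\ge\tfrac14\varepsilon^k\delta^2|H|^2.\]
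By Lemma~\ref{freiman} with $N=4\varepsilon^{-k}\delta^{-2}\ge M^k$, the map $g$ is a Freiman $6$-homomorphism on a set $X\subseteq Z-Z$ of density $\alpha\ge\exp(-O(\ell^{10}))$.

Apply Lemma~\ref{regular} with
\[\eta=\tfrac1{16}\,\alpha\,3^{-4k}M^{-8}\ge\exp(-O(\ell^{10})).\]
This gives $Y\subseteq X$ of density at least $\exp(-O(\ell^{15}\log\ell))$ with $|Y-Y|\le\alpha^{-1}|Y|$. By Corollary~\ref{robust} there is a Bohr set $B(\Psi;\tau)$, with $|\Psi|=O(\ell^{61})$ and $\tau\ge\exp(-O(\ell^{16}))$, such that for each $y\in B(\Psi;\tau)$ the set
\[Q_y=\{(y_1,y_2,y_3,y_4)\in Y^4\colon y_1+y_2-y_3-y_4=y\}\]
has size at least $\alpha|Y|^3/8$. Define $L=(L_1,\dots,L_k)\colon B(\Psi;\tau)\to\hat G^k$ by
\begin{equation}\label{defL}
L(y)=g(y_1)+g(y_2)-g(y_3)-g(y_4)\qquad\text{for }(y_1,y_2,y_3,y_4)\in Q_y.
\end{equation}
This is well defined because $g$ is a Freiman $4$-homomorphism on $Y$. It is Freiman-linear because the relation $(a-b)+b=a$ rearranges to an equality between two sums of six elements of $Y$. Finally, fix $y_0\in Y$ and let $\Gamma$ be the set of entries of $g(y_0)$.

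\medskip
\noindent\textbf{Step 4. A random representation.} Fix $y\in B(\Psi;\tau)$ and put
\[C=\spn{g(y_0)}_4+\spn{L(y)}_1.\]
Choose $(y_1,\dots,y_4)\in Q_y$ uniformly at random, and then choose $z_i\in S_{y_i}$ uniformly and independently. Let $V$ be the span of this representation of $y$.

\begin{claim}\label{rare}
For every $\chi\in\hat G\setminus C$ we have $\mathbb{P}(\chi\in V)<M^{-8}$.
\end{claim}

\begin{proof}[Proof of the claim]
If $\chi\in V$, then $\chi=v_1+\dots+v_4$ with $v_i\in V(y_i,z_i)$. Either some $v_i$ lies outside $\spn{g(y_i)}_1$, or none does.

In the first case, for some $i$ the set $V(y_i,z_i)\setminus\spn{g(y_i)}_1$ meets $\chi-\sum_{j\ne i}V(y_j,z_j)$. Condition on all the choices except $z_i$. The latter set is then fixed and has at most $M^6$ elements, so by (b) this event has probability at most $M^6\varepsilon$. Summing over $i$, the first case has probability at most $4M^6\varepsilon=M^{-8}/2$.

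In the second case, $\chi=\sum_{i=1}^4b_i\cdot g(y_i)$ for some $b_1,\dots,b_4\in[-1,1]^k$. Fix one of the $3^{4k}$ choices of these vectors. Eliminating $g(y_4)$ by~\eqref{defL}, the equation becomes
\begin{equation}\label{eq}
\chi+b_4\cdot L(y)=c_1\cdot g(y_1)+c_2\cdot g(y_2)+c_3\cdot g(y_3),
\end{equation}
where $c_1=b_1+b_4$, $c_2=b_2+b_4$ and $c_3=b_3-b_4$ lie in $[-2,2]^k$. If all three maps $c_i\cdot g$ are constant on $Y$, the right side equals $(b_1+b_2+b_3+b_4)\cdot g(y_0)$, and~\eqref{eq} has no solutions because $\chi\notin C$. Otherwise, by the choice of $Y$, one of these maps takes each value fewer than $\eta|Y|$ times, so~\eqref{eq} has fewer than $\eta|Y|^3$ solutions in $Y^3$. An element of $Q_y$ is determined by its first three entries. Hence the second case has probability less than
\[3^{4k}\,\frac{\eta|Y|^3}{|Q_y|}\le3^{4k}\,\frac{8\eta}{\alpha}=\frac{M^{-8}}2.\qedhere\]
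\end{proof}

Let $V'$ be the span of any one representation of $y$. Since $|V'|\le M^8$, Claim~\ref{rare} and the union bound give a representation whose span $V$ avoids $V'\setminus C$. Thus $V\cap V'\subseteq C$, and~\eqref{two} yields
\[B(C;1/4)\subseteq(\dhor A^2)_{\bullet y}.\]
Put $r=k$ and $\rho=\min\{\tau,1/(20k)\}$. If $x\in B(\Gamma;\rho)\cap B(L_1(y),\dots,L_k(y);\rho)$, then $\tn{\chi(x)}\le5k\rho\le1/4$ for all $\chi\in C$, and so $(x,y)\in\dhor A^2$. This holds for every $y\in B(\Psi;\rho)$. Restricting the maps $L_i$ to $B(\Psi;\rho)$ completes the proof.
\end{proof}

\end{document}
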